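\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Trn}{\mathsf{T}}
\newcommand{\Dout}{\mathcal{D}_{\mathrm{out}}}
\newcommand{\Dsep}{\mathcal{D}_{\mathrm{sep}}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{On Total Order and Separability in Parallel MISO Broadcast Channels: A Short Proof from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the parallel multiple-input-single-output (MISO) broadcast channel (BC) with $K$ users, $M$ subchannels and partial channel state information at the transmitter (CSIT). Joudeh and Clerckx proved that separate coding attains the whole degrees-of-freedom (DoF) region of this channel exactly when the CSIT pattern is totally ordered, and determined the region in that case. We give a short, self-contained proof of their theorem. For the outer bound, we compare the output entropy of every receiver with a single potential of the codebook, using Jensen's inequality on one side and Gibbs' inequality on the other. This works directly on the complex Gaussian channel, without a deterministic model or aligned image sets. For the \emph{if} part, an explicit power level, checked against one inequality of the outer bound, replaces an inductive Fourier--Motzkin elimination. For the \emph{only if} part, we run the same rate-splitting scheme with codewords that span all subchannels. No earlier DoF result is assumed.
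\end{abstract}

\section{Introduction}
The number of interference-free streams that a multi-antenna transmitter can deliver depends on how well it knows its channels. Degrees-of-freedom (DoF) analysis quantifies this dependence at high transmit power $P$. Under partial channel state information at the transmitter (CSIT), the answers are often simple formulas whose proofs are long. This paper shortens the proof of one such answer, the separability theorem of Joudeh and Clerckx \cite{JC} for the parallel multiple-input-single-output (MISO) broadcast channel (BC).

\subsection{MISO BC under Partial CSIT}
Suppose that the transmitter's estimate of the channel of user $k$ has error variance of order $P^{-\alpha_k}$, where $1\ge\alpha_1\ge\cdots\ge\alpha_K\ge0$. Davoodi and Jafar \cite{DJ} showed that the sum-DoF is at most $1+\alpha_2+\cdots+\alpha_K$, which settled a conjecture of Lapidoth, Shamai and Wigger \cite{LSW}. Their aligned image sets (AIS) argument first brings the channel to a canonical form and replaces it by an integer-valued deterministic model. It then reduces to inputs that are functions of one receiver's output, and counts the values of that output which collide at another receiver.

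The bound is attained by rate-splitting, in which a common codeword is superimposed on zero-forced private codewords \cite{Yang,Clerckx}. Piovano and Clerckx \cite{PC} obtained the whole DoF region by treating its faces one at a time, with an induction on $K$. A second proof, by inductive Fourier--Motzkin elimination, showed that all private codewords may be given the same power \cite{JC19}.

\subsection{Parallel Subchannels and Separability}
When CSIT qualities vary across subchannels, joint coding can outperform separate coding. Tandon et al.\ \cite{Tandon} achieved a sum-DoF of $3/2$ for two users whose channels are known perfectly in turn, whereas each state alone supports only $1$. Chen and Elia \cite{CE} extended the scheme to partial CSIT. Hao, Rassouli and Clerckx \cite{HRC} treated two users and any number of subchannels, using additional common messages that are each sent twice, over suitably matched subchannels.

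For $K$ users, separate coding is sum-DoF optimal if all subchannels rank the users' CSIT qualities in the same way \cite{JC17}. The main theorem of \cite{JC} states that this \emph{total order} is necessary and sufficient for separate coding to attain the entire DoF region. The proof there, which is the only one we know of, draws on all of the above. Its converse extends the AIS argument, its sufficiency part rests on the Fourier--Motzkin elimination, and its necessity part invokes the scheme of \cite{HRC}.

\subsection{Overview of Contribution and Organization}
We prove the theorem of \cite{JC} in full, replacing each of these three components by a shorter argument. The model and the statements are given in Sections \ref{sec:model} and \ref{sec:results}.

First, in Section \ref{sec:outer}, we attach to the code a potential $\Phi$ that depends only on distances between codewords. Up to negligible terms, the output entropy of each receiver is at most $\Phi$, and falls short of $\Phi$ by no more than that receiver's average CSIT quality, measured in DoF. The outer bound then follows from the chain of Fano inequalities used in \cite{DJ,JC}. We keep the basic observation of \cite{DJ} that two distant codewords rarely look alike through an uncertain channel, but we need none of the reductions that precede it there. The idea of comparing all projections of a measure with one potential comes from fractal geometry; see Kaufman \cite{Kaufman}, Hunt and Kaloshin \cite{HK}, and especially the dimension profiles of Falconer and Howroyd \cite{FH,Falconer}. Our kernel is a product over channel uses of kernels of the kind found in \cite{Falconer}. The use of an auxiliary output density is familiar from duality bounds on capacity \cite{LM}.

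Second, in Section \ref{sec:suff}, we show that a tuple $\mathbf d$ in the outer bound is served by the private power exponent $\max_k\min\{d_k,\alpha_k\}$. The verification is one displayed line, and takes the place of \cite[App.~C]{JC}. The fact that one exponent suffices is due to \cite{JC19,JC}, and we distribute this exponent over the subchannels by the interpolation of \cite[Sec.~5.2]{JC}.

Third, in Section \ref{sec:nec}, we observe that necessity requires no second scheme. We keep the private power levels of the two-user schemes \cite{Tandon,CE,HRC}, but let a single common codeword span all subchannels, as is classical for multicasting over unmatched parallel channels \cite{ElGamal}. Repetition and matching of subchannels are then unnecessary, and one coding lemma serves both directions of the theorem.

\subsection{Notation}
We write $\langle r\rangle\triangleq\{1,\ldots,r\}$, $x^+\triangleq\max\{x,0\}$ and $\mathbf x(\mathcal S)\triangleq\sum_{k\in\mathcal S}x_k$. Inequalities between vectors hold entry by entry, and $\mathbf x,\mathbf y$ are \emph{comparable} if $\mathbf x\le\mathbf y$ or $\mathbf y\le\mathbf x$. Norms are Euclidean, logarithms are natural, and $h(\cdot)$ is differential entropy. Integrals and densities on $\mathbb C^r$ refer to Lebesgue measure. The letter $C$ denotes a positive constant that may change between occurrences. It depends only on $K$ and on the model constants $\Delta$ and $f_{\max}$ below, as do $C_1$ and $C_2$. We assume $P\ge3$ throughout.

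\section{System Model and Preliminaries}
\label{sec:model}
The setting is that of \cite{JC}. A transmitter with $K$ antennas serves single-antenna users $k\in\mathcal K\triangleq\langle K\rangle$ over subchannels $m\in\mathcal M\triangleq\langle M\rangle$. A block of $n$ channel uses consists of $N\triangleq nM$ \emph{slots} $s=(m,t)$, with $m\in\mathcal M$ and $t\in\langle n\rangle$. In slot $s$, user $k$ receives
\begin{equation}
Y_k(s)=\mathbf g_k(s)^{\Trn}\mathbf X(s)+Z_k(s).
\end{equation}
Here $\mathbf g_k(s)\in\mathbb C^K$ is the channel vector, the noise terms are i.i.d.\ with density $\varphi(z)\triangleq\pi^{-1}e^{-|z|^2}$, and the inputs $\mathbf X(s)\in\mathbb C^K$ satisfy $\sum_s\E\|\mathbf X(s)\|^2\le NP$. We write $Y_k$ for the sequence of all $N$ outputs of user $k$, and likewise for other signals.

\subsection{Partial CSIT}
Each channel vector is the sum of an estimate and a scaled error,
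\begin{equation}
\mathbf g_k(s)=\hat{\mathbf g}_k(s)+P^{-\alpha_k(s)/2}\,\tilde{\mathbf g}_k(s),
\end{equation}
where $\alpha_k(s)=\alpha_k^{[m]}\in[0,1]$ for $s=(m,t)$. Other quantities indexed by subchannels are extended to slots in the same way. The transmitter knows the collection $\hat{\mathcal G}$ of estimates, and the receivers know the collection $\mathcal G$ of estimates and errors. Messages, noise and $\mathcal G$ are mutually independent.

We use two of the non-degeneracy conditions of \cite{JC}, with constants independent of $n$ and $P$.
\begin{itemize}
\item \emph{Bounded values:} every scalar entry of $\mathcal G$ lies in the disc $\mathcal B\triangleq\{z\in\mathbb C:|z|\le\Delta\}$.
\item \emph{Bounded density:} any $r$ entries of $\mathcal G$, conditioned on any set of other entries, have a joint density of at most $f_{\max}^r$.
\end{itemize}
The first condition gives
\begin{equation}
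\label{eq:power}
\|\mathbf g_k(s)\|\le C\qquad\text{and}\qquad\sum_s\E|Y_k(s)|^2\le CNP.
\end{equation}
Now let $\bm\xi$ be one of the sequences $\hat{\mathbf g}_k$ and $\tilde{\mathbf g}_k$, and condition on any set of entries of $\mathcal G$ outside $\bm\xi$. The density of $\bm\xi$ is at most $f_{\max}^{KN}$ and vanishes outside $\mathcal B^{KN}$. Hence, under this conditioning, all non-negative measurable functions $F_s$ satisfy
\begin{equation}
\label{eq:product}
\E\prod_sF_s\big(\bm\xi(s)\big)\le\prod_s\Big(f_{\max}^K\int_{\mathcal B^K}F_s(\mathbf w)\,d\mathbf w\Big).
\end{equation}
Bounded density is used only through \eqref{eq:product}.

\subsection{CSIT Pattern and Total Order}
The CSIT pattern is the $K\times M$ matrix $\mathbf A$ with rows $\bm\alpha_k\triangleq(\alpha_k^{[1]},\ldots,\alpha_k^{[M]})$. The average quality of user $k$ is $\alpha_k\triangleq\frac1M\sum_m\alpha_k^{[m]}$, and $\bm\alpha\triangleq(\alpha_1,\ldots,\alpha_K)$.
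\begin{definition}
$\mathbf A$ is totally ordered if its rows are pairwise comparable. Equivalently, the users can be labelled so that $\bm\alpha_1\ge\cdots\ge\bm\alpha_K$.
\end{definition}
Comparability enters through an elementary fact. For $\mathbf x,\mathbf y\in\mathbb R^M$ with averages $x$ and $y$,
\begin{equation}
\label{eq:min}
\frac1M\sum_m\min\{x^{[m]},y^{[m]}\}\le\min\{x,y\},\quad\text{with equality if and only if $\mathbf x,\mathbf y$ are comparable.}
\end{equation}
Indeed, the left-hand side is at most $x$, with equality exactly when $\mathbf x\le\mathbf y$, and symmetrically for $y$.

\subsection{Messages, Rates and DoF}
The messages $W_1,\ldots,W_K$ are independent and uniform, and $\mathbf X$ is a function of the messages and $\hat{\mathcal G}$. The capacity region $\mathcal C(P)$ is the closure of the set of rate tuples $\mathbf R$, in nats per channel use, for which the error probability can be made to vanish as $n\to\infty$. The DoF region $\mathcal D$ is the closure of the set of limits $\lim_{P\to\infty}\mathbf R(P)/(M\log P)$ with $\mathbf R(P)\in\mathcal C(P)$.

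\subsection{Separate Coding and Separability}
Subchannel $m$ alone is an instance of the model with $M=1$. Let $\mathcal D^{[m]}$ be its DoF region. Using a separate code of power $P$ in each subchannel shows that
\begin{equation}
\Dsep\triangleq\Big\{\frac1M\sum_m\mathbf d^{[m]}:\ \mathbf d^{[m]}\in\mathcal D^{[m]}\text{ for all }m\in\mathcal M\Big\}\subseteq\mathcal D.
\end{equation}
\begin{definition}
The channel is separable if $\mathcal D=\Dsep$.
\end{definition}

\section{Main Results and Insights}
\label{sec:results}
The two statements below are Theorems 1 and 2 of \cite{JC}. Our contribution is their proof.

\subsection{Outer Bound}
\begin{theorem}
\label{th:outer}
For every CSIT pattern,
\begin{equation}
\label{eq:Dout}
\mathcal D\subseteq\Dout\triangleq\Big\{\mathbf d\in\mathbb R_+^K:\ \mathbf d(\mathcal S)\le1+\bm\alpha\big(\mathcal S\setminus\{j\}\big)\text{ for all }\mathcal S\subseteq\mathcal K\text{ and }j\in\mathcal S\Big\}.
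\end{equation}
\end{theorem}
For each $\mathcal S$, the strongest inequality in \eqref{eq:Dout} omits a user of largest average quality, and this is the one listed in \cite{JC}. It is convenient for us to keep the redundant ones as well.

\subsection{Total Order and Separability}
\begin{theorem}
\label{th:main}
The parallel MISO BC of Section \ref{sec:model} is separable if and only if $\mathbf A$ is totally ordered. In that case, $\mathcal D=\Dsep=\Dout$.
\end{theorem}
We make two observations on the scope of the proof.
\begin{enumerate}
\item \textbf{Single subchannel:} Every pattern with $M=1$ is totally ordered. Theorem \ref{th:main} therefore shows that $\mathcal D^{[m]}$ is the polyhedron in \eqref{eq:Dout} with $\alpha_k^{[m]}$ in place of $\alpha_k$. This is the theorem of \cite{PC}, which we recover as a special case and never assume.
\item \textbf{Channel assumptions:} The model of \cite{JC} also keeps channel coefficients and determinants away from zero. We allow these conditions but do not need them. The fading need not be stationary or independent across slots. Complex channels are handled directly, whereas the converse of \cite{JC} is written out for real ones.
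\end{enumerate}

\section{Proof of Outer Bound}
\label{sec:outer}
Fix a code, and let $U$ be a subcollection of the messages. Keep $U$ and $\hat{\mathcal G}$, redraw the other messages independently, and call the resulting input $\mathbf X'$. Let $\E'$ denote the finite average over the redrawn messages alone. Define the \emph{potential}
\begin{equation}
\label{eq:Phi}
\Phi(U)\triangleq-\E\log\E'\prod_s\frac1{1+\|\mathbf D(s)\|^2},\qquad\text{where }\mathbf D\triangleq\mathbf X-\mathbf X'.
\end{equation}
It is finite, since one term of the average $\E'$ has $\mathbf D=\mathbf 0$. The same potential controls every receiver.
\begin{lemma}
\label{lem:potential}
For every user $k$ and every $U$,
\begin{equation}
\label{eq:sandwich}
\Phi(U)-N\alpha_k\log P-CN\ \le\ h(Y_k\mid U,\mathcal G)\ \le\ \Phi(U)+N\log\log P+CN.
\end{equation}
\end{lemma}
The proof is in Appendix \ref{app:potential}. To deduce Theorem \ref{th:outer}, relabel the users so that $\mathcal S=\langle r\rangle$ and $j=1$, and put $U_k\triangleq(W_{k+1},\ldots,W_K)$. By Fano's inequality,
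\[
nR_k\le I(W_k;Y_k\mid U_k,\mathcal G)+o(n)=h(Y_k\mid U_k,\mathcal G)-h(Y_k\mid U_{k-1},\mathcal G)+o(n).
\]
Summing over $k\in\mathcal S$ and regrouping gives
\begin{align*}
n\mathbf R(\mathcal S)\le{}&h(Y_r\mid U_r,\mathcal G)-h(Y_1\mid U_0,\mathcal G)\\
&+\sum_{k=2}^r\big[h(Y_{k-1}\mid U_{k-1},\mathcal G)-h(Y_k\mid U_{k-1},\mathcal G)\big]+o(n).
\end{align*}
The first entropy is at most $N\log(CP)$, by \eqref{eq:power} and the Gaussian maximum entropy bound. The second is the noise entropy $N\log(\pi e)$. In each bracket, apply Lemma \ref{lem:potential} to both terms. The potential $\Phi(U_{k-1})$ cancels, leaving at most $N(\alpha_k\log P+\log\log P+C)$. Dividing by $N$ and letting $n\to\infty$, we obtain
\begin{equation}
\frac{\mathbf R(\mathcal S)}M\le\Big(1+\bm\alpha\big(\mathcal S\setminus\{j\}\big)\Big)\log P+(r-1)\log\log P+C.
\end{equation}
Theorem \ref{th:outer} follows on dividing by $\log P$ and letting $P\to\infty$.

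\section{Sufficiency of Total Order for Separability}
\label{sec:suff}
Since $\Dsep\subseteq\mathcal D\subseteq\Dout$, the \emph{if} part and the last assertion of Theorem \ref{th:main} reduce to
\begin{equation}
\label{eq:if}
\mathbf A\text{ is totally ordered}\implies\Dout\subseteq\Dsep.
\end{equation}

\subsection{Rate-Splitting and an Explicit Power Level}
We state the rate-splitting scheme of \cite{Yang,Clerckx} for codewords that span all slots. In subchannel $m$, the private signal of user $k$ has power of order $P^{a_k^{[m]}}$, and the other private signals reach this user with power of order at most $P^{b_k^{[m]}}$. The tuples $\mathbf p$ and $\mathbf c$ are the private and common DoF.
\begin{lemma}
\label{lem:RS}
Let $\mathcal S\subseteq\mathcal K$. Suppose that numbers $0\le b_k^{[m]}\le a_k^{[m]}\le1$, for $k\in\mathcal S$ and $m\in\mathcal M$, satisfy
\begin{equation}
\label{eq:leak}
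a_i^{[m]}-\alpha_k^{[m]}\le b_k^{[m]}\qquad\text{for all $m$ and all distinct }i,k\in\mathcal S,
\end{equation}
and let $a_k,b_k$ be their averages over $m$. If $\mathbf p,\mathbf c\in\mathbb R_+^K$ vanish outside $\mathcal S$ and
\begin{equation}
\label{eq:RS}
p_k\le a_k-b_k\quad\text{and}\quad\mathbf c(\mathcal S)\le1-a_k\qquad\text{for all }k\in\mathcal S,
\end{equation}
then $\mathbf p+\mathbf c\in\mathcal D$.
\end{lemma}
The proof is a routine random coding argument, given in Appendix \ref{app:RS}. The next lemma is the difficult inclusion in \cite[Lem.~2]{JC}.
\begin{lemma}
\label{lem:split}
For every $\mathbf d\in\Dout$, there are $a\in[0,1]$ and $\bm\theta,\bm\lambda\in[0,1]^K$ with $\bm\lambda(\mathcal K)\le1$ such that
\begin{equation}
\label{eq:split}
d_k=\theta_k\min\{a,\alpha_k\}+\lambda_k(1-a),\qquad k\in\mathcal K.
\end{equation}
\end{lemma}
\begin{proof}
Put $p_k\triangleq\min\{d_k,\alpha_k\}$, let $a\triangleq p_j$ be the largest of these numbers, and set $\mathcal S\triangleq\{j\}\cup\{k:d_k>\alpha_k\}$. Then $p_k=d_k$ outside $\mathcal S$ and $p_k=\alpha_k$ on $\mathcal S\setminus\{j\}$, so \eqref{eq:Dout} gives
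\[
\sum_{k\in\mathcal K}(d_k-p_k)=\mathbf d(\mathcal S)-\bm\alpha\big(\mathcal S\setminus\{j\}\big)-a\le1-a.
\]
The summands are non-negative, so $d_k-p_k=\lambda_k(1-a)$ for some $\bm\lambda\ge\mathbf 0$ with $\bm\lambda(\mathcal K)\le1$. Finally, $0\le p_k\le\min\{a,\alpha_k\}$ provides $\theta_k$.
\end{proof}

\subsection{Proof of \eqref{eq:if}}
Label the users so that $\bm\alpha_1\ge\cdots\ge\bm\alpha_K$, and write $\mathbf d\in\Dout$ as in \eqref{eq:split}. Consider the polygonal path in $[0,1]^M$ through the successive points
\[
(0,\ldots,0)\le\bm\alpha_K\le\cdots\le\bm\alpha_1\le(1,\ldots,1).
\]
Along it, every coordinate is non-decreasing and the average of the coordinates moves continuously from $0$ to $1$. The path thus contains a point $(a^{[1]},\ldots,a^{[M]})$ with average $a$, and this point is comparable with every $\bm\alpha_k$. Define
\begin{equation}
d_k^{[m]}\triangleq\theta_k\min\{a^{[m]},\alpha_k^{[m]}\}+\lambda_k(1-a^{[m]}).
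\end{equation}
The equality case of \eqref{eq:min} gives $\frac1M\sum_m\mathbf d^{[m]}=\mathbf d$. Now apply Lemma \ref{lem:RS} to subchannel $m$ alone, with $\mathcal S=\mathcal K$, $a_k^{[m]}=a^{[m]}$ and $b_k^{[m]}=(a^{[m]}-\alpha_k^{[m]})^+$. It allows private DoF up to $\min\{a^{[m]},\alpha_k^{[m]}\}$ and total common DoF up to $1-a^{[m]}$. Hence $\mathbf d^{[m]}\in\mathcal D^{[m]}$ for every $m$, and $\mathbf d\in\Dsep$.

\section{Necessity of Total Order for Separability}
\label{sec:nec}
Suppose that $\mathbf A$ is not totally ordered, and label the users so that $\bm\alpha_1$ and $\bm\alpha_2$ are not comparable. Apply Theorem \ref{th:outer} to each subchannel alone, and then use \eqref{eq:min}. Every $\mathbf d\in\Dsep$ satisfies
\begin{equation}
\label{eq:sepbound}
d_1+d_2\le1+\frac1M\sum_m\min\{\alpha_1^{[m]},\alpha_2^{[m]}\}<1+\min\{\alpha_1,\alpha_2\}.
\end{equation}
Next, apply Lemma \ref{lem:RS} to the whole channel, with $\mathcal S=\{1,2\}$ and
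\[
a_1^{[m]}=\alpha_2^{[m]},\qquad a_2^{[m]}=\alpha_1^{[m]},\qquad b_1^{[m]}=b_2^{[m]}=0.
\]
Condition \eqref{eq:leak} holds with equality. Taking $p_1=\alpha_2$, $p_2=\alpha_1$ and $c_1+c_2=1-\max\{\alpha_1,\alpha_2\}$ gives a tuple in $\mathcal D$ with $d_1+d_2=1+\min\{\alpha_1,\alpha_2\}$. By \eqref{eq:sepbound}, this tuple is not in $\Dsep$. The proof of Theorem \ref{th:main} is complete.

\begin{remark}
With these power levels, the gain from joint coding lies entirely in the common message. A common codeword confined to subchannel $m$ is limited by the worse of the two users there, and carries $1-\max\{\alpha_1^{[m]},\alpha_2^{[m]}\}$ DoF. A codeword spanning all subchannels is limited only by the user who is worse on average.
\end{remark}

\section{Conclusion}
We have proved the separability theorem of Joudeh and Clerckx from an entropy estimate, a single coding scheme and an explicit split of each DoF tuple into private and common parts. The role of total order is confined to the equality case of \eqref{eq:min}: averaging commutes with taking a minimum precisely for comparable vectors. The case $M=1$ also gives short proofs of the sum-DoF bound of Davoodi and Jafar, in the present channel model, and of the DoF region of Piovano and Clerckx.

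\appendix
\section{Proof of Lemma \ref{lem:potential}}
\label{app:potential}
Both bounds use the identity $Y_k(s)-\mathbf g_k(s)^{\Trn}\mathbf X'(s)=Z_k(s)+\mathbf g_k(s)^{\Trn}\mathbf D(s)$.

\subsection{Lower Bound by Jensen's Inequality}
Given $(U,\mathcal G)$, the density of $Y_k$ at $y$ is $\E'\prod_s\varphi\big(y(s)-\mathbf g_k(s)^{\Trn}\mathbf X'(s)\big)$. Let $\tilde\E$ denote expectation over the errors, conditioned on the messages, the noise and $\hat{\mathcal G}$. Under this conditioning, $\mathbf D$ is fixed in each term of $\E'$. By concavity of the logarithm,
\begin{align}
h(Y_k\mid U,\mathcal G)&=-\E\log\E'\prod_s\varphi\big(Z_k(s)+\mathbf g_k(s)^{\Trn}\mathbf D(s)\big)\nonumber\\
&\ge-\E\log\E'\,\tilde\E\prod_s\varphi\big(Z_k(s)+\mathbf g_k(s)^{\Trn}\mathbf D(s)\big).
\label{eq:jensen}
\end{align}
For all $z\in\mathbb C$, $\mathbf x\in\mathbb C^K$ and $0<\sigma\le1$, we have
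\begin{equation}
\label{eq:oneslot}
\int_{\mathcal B^K}\varphi(z+\sigma\mathbf w^{\Trn}\mathbf x)\,d\mathbf w\le(\pi\Delta^2)^{K-1}\min\Big\{\Delta^2,\frac K{\sigma^2\|\mathbf x\|^2}\Big\}\le\frac{C\sigma^{-2}}{1+\|\mathbf x\|^2}.
\end{equation}
To see the first inequality, choose $i$ with $|x_i|^2\ge\|\mathbf x\|^2/K$ and integrate over $w_i$ first. This inner integral is at most $\Delta^2$ because $\varphi\le1/\pi$, and at most $|\sigma x_i|^{-2}$ because $\int_{\mathbb C}\varphi=1$.

Now use \eqref{eq:product} with $\bm\xi=\tilde{\mathbf g}_k$, followed by \eqref{eq:oneslot} with $\sigma^{-2}=P^{\alpha_k(s)}$ in slot $s$. Since $\sum_s\alpha_k(s)=N\alpha_k$,
\[
\tilde\E\prod_s\varphi\big(Z_k(s)+\mathbf g_k(s)^{\Trn}\mathbf D(s)\big)\le C^NP^{N\alpha_k}\prod_s\frac1{1+\|\mathbf D(s)\|^2}.
\]
Substituting into \eqref{eq:jensen} gives the lower bound in \eqref{eq:sandwich}.

\subsection{Upper Bound by Gibbs' Inequality}
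For $x,y\in\mathbb C$, define
\[
\kappa_x(y)\triangleq\frac1{(1+|y-x|^2)(1+|y|^2/P)}.
\]
Replacing both $|y-x|$ and $|y|$ by the smaller of the two shows that $\kappa_x(y)\le\kappa_0(y-x)+\kappa_0(y)$. Therefore
\[
\int_{\mathbb C}\kappa_x(y)\,dy\le2\pi\int_0^\infty\frac{du}{(1+u)(1+u/P)}=\frac{2\pi P\log P}{P-1}\le4\pi\log P.
\]
It follows that the positive function
\[
q(y)\triangleq(4\pi\log P)^{-N}\,\E'\prod_s\kappa_{\mathbf g_k(s)^{\Trn}\mathbf X'(s)}\big(y(s)\big),\qquad y\in\mathbb C^N,
\]
has integral at most $1$. As $q$ is determined by $(U,\mathcal G)$, Gibbs' inequality (non-negativity of relative entropy) gives $h(Y_k\mid U,\mathcal G)\le-\E\log q(Y_k)$. By \eqref{eq:power},
\[
1+\big|Z_k(s)+\mathbf g_k(s)^{\Trn}\mathbf D(s)\big|^2\le C\big(1+|Z_k(s)|^2\big)\big(1+\|\mathbf D(s)\|^2\big).
\]
Insert this into $q(Y_k)$. The factors involving $Z_k$ and $Y_k$ do not depend on the redrawn messages, so they can be taken outside $\E'$. We obtain
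\[
h(Y_k\mid U,\mathcal G)\le\Phi(U)+N\log(C\log P)+\sum_s\E\Big[\log\big(1+|Z_k(s)|^2\big)+\log\big(1+|Y_k(s)|^2/P\big)\Big].
\]
The last sum is at most $CN$, by $\log(1+u)\le u$ and \eqref{eq:power}. This proves the upper bound in \eqref{eq:sandwich}.

\section{Proof of Lemma \ref{lem:RS}}
\label{app:RS}
As $\mathcal D$ is closed, it suffices to achieve $(1-\epsilon)(\mathbf p+\mathbf c)$ for each $\epsilon\in(0,1)$.

\subsection{Encoding}
For $k\in\mathcal S$, let $W_k$ consist of a private part with $\lfloor P^{(1-\epsilon)p_kN}\rfloor$ values and a common part with $\lfloor P^{(1-\epsilon)c_kN}\rfloor$ values. The common parts jointly select a word $u_0\in\mathbb C^N$ from one codebook, and each private part selects a word $u_k\in\mathbb C^N$ from a codebook of its own. All codebook entries are drawn independently and uniformly from the unit disc.

Let $\mathbf v_0(s)$ be a fixed unit vector and put $a_0(s)\triangleq1$. For $i\in\mathcal S$, choose a unit vector $\mathbf v_i(s)\in\mathbb C^K$ with $\hat{\mathbf g}_k(s)^{\Trn}\mathbf v_i(s)=0$ for all $k\ne i$, as a measurable function of these $K-1$ estimates alone. Transmit
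\[
\mathbf X(s)=\frac1{K+1}\sum_{i\in\{0\}\cup\mathcal S}P^{a_i(s)/2}\,\mathbf v_i(s)\,u_i(s),
\]
which satisfies $\|\mathbf X(s)\|^2\le P$. At user $k\in\mathcal S$, the term carrying $u_k(s)$ has magnitude at most $CP^{a_k(s)/2}$. Any other private term $i$ has magnitude at most $CP^{(a_i(s)-\alpha_k(s))/2}\le CP^{b_k(s)/2}$, by \eqref{eq:leak}.

\subsection{Decoding}
User $k$ decodes $u_0$, subtracts its contribution, and then decodes $u_k$. In bounding the error probability, we may analyze the second stage with the true $u_0$ subtracted. Multiply the observation by $(K+1)P^{-a_k(s)/2}$ in the first stage, and by $(K+1)P^{-b_k(s)/2}$ in the second. Since $0\le b_k(s)\le a_k(s)$, both stages take the form
\[
V(s)=P^{\gamma(s)/2}H(s)\,u_i(s)+T(s),\qquad H(s)\triangleq\mathbf g_k(s)^{\Trn}\mathbf v_i(s),\qquad|T(s)|\le C\big(1+|Z_k(s)|\big).
\]
Here $i=0$ and $\gamma(s)=1-a_k(s)$ in the first stage, while $i=k$ and $\gamma(s)=a_k(s)-b_k(s)$ in the second. Let $\gamma$ be the average of $\gamma(s)$. By \eqref{eq:RS}, the relevant codebook has at most $P^{(1-\epsilon)\gamma N}$ words. If $\gamma=0$, there is nothing to decode, so assume $\gamma>0$.

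For suitable $C_1$ and $C_2$, with probability tending to $1$ as $n\to\infty$,
\begin{equation}
\label{eq:typical}
\sum_s|T(s)|^2\le C_1N\qquad\text{and}\qquad\prod_s|H(s)|^{-1}\le C_2^N.
\end{equation}
The first bound follows from the law of large numbers. For the second, note that $\int_{\mathcal B}|z+w|^{-1}dw\le2\pi+\pi\Delta^2$ for all $z\in\mathbb C$. Integrating first along a largest coordinate of a unit vector $\mathbf v$ then gives $\int_{\mathcal B^K}|z+\mathbf w^{\Trn}\mathbf v|^{-1}d\mathbf w\le C$. Condition on all of $\mathcal G$ except $\hat{\mathbf g}_k$, which fixes $\mathbf v_i$ in either stage. Then \eqref{eq:product} gives $\E\prod_s|H(s)|^{-1}\le C^N$, and Markov's inequality applies with $C_2=2C$.

The decoder looks for a unique codebook index whose word $u$ satisfies
\[
\sum_s\big|V(s)-P^{\gamma(s)/2}H(s)\,u(s)\big|^2\le C_1N.
\]
Under \eqref{eq:typical}, the transmitted word passes this test. Every other word is independent of $(V,H,T)$ and has density at most $\pi^{-N}$. The words that pass form an ellipsoid in $\mathbb C^N$, so under \eqref{eq:typical} a given wrong word passes with probability at most
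\[
\pi^{-N}\cdot\frac{(\pi C_1N)^N}{N!}\prod_s\frac1{P^{\gamma(s)}|H(s)|^2}\le\big(eC_1C_2^2P^{-\gamma}\big)^N.
\]
A union bound over the codebook gives $(eC_1C_2^2P^{-\epsilon\gamma})^N$, which tends to $0$ with growing $n$ for every sufficiently large $P$. Thus the error probability, summed over users and stages and averaged over codebooks, tends to $0$, and so it does for some sequence of fixed codebooks. Hence $(1-\epsilon)(\mathbf p+\mathbf c)M\log P\in\mathcal C(P)$ for all large $P$, as required.

\end{document}
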